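\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\im}{Im}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Bessel asymptotics of Arnold tongues in the Josephson equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klimenko and Romaskevich proved that, for a large amplitude of the driving
current, the boundaries of the Arnold tongues of the Josephson equation are
close to Bessel functions. We give a short proof of their theorem, based on
integration by parts and one explicit integral. It yields explicit constants,
applies in a larger domain of parameters, and removes the logarithm from the
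error term.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this note is the \emph{Josephson equation}
\begin{equation}\label{eq:Joseph}
\mu\dot x=\cos x+a+b\cos t,\qquad a\in\mathbb R,\quad b>0,\quad \mu>0,
\end{equation}
a model of an overdamped Josephson junction driven by a sinusoidal current.
Equations of this kind also govern the Prytz planimeter and the motion of a
bicycle \cite{Foote,BLPT}.

Let $\widetilde P=\widetilde P_{a,b,\mu}\colon\mathbb R\to\mathbb R$ send
$x(0)$ to $x(2\pi)$ along the solutions of \eqref{eq:Joseph}. It covers the
Poincar\'e map $P$ of the circle $\mathbb R/2\pi\mathbb Z$, and its rotation
number is
$\rho_{a,b,\mu}=\lim_{n\to\infty}\widetilde P^{\circ n}(x)/(2\pi n)$.
The level sets of $\rho$ with nonempty interior are called \emph{Arnold
tongues}. For \eqref{eq:Joseph} they occur only at integer levels \cite{BKT}.

The value $\widetilde P_{a,b,\mu}(\xi)$ is continuous and strictly increasing
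in $a$, and it differs from $\xi+2\pi a/\mu$ by at most $2\pi/\mu$. So the
following definition makes sense.

\begin{definition}\label{def:bdry}
Fix $\mu$. For $k\in\mathbb Z$ and $\xi\in\{0,\pi\}$, let $a_{\xi,k}(b)$ be
the unique value of $a$ for which $\widetilde P_{a,b,\mu}(\xi)=\xi+2\pi k$.
\end{definition}

The graphs of $a_{0,k}$ and $a_{\pi,k}$ bound the $k$-th tongue. We recall the
reason from \cite{KR}, although our proofs use only Definition~\ref{def:bdry}.
In the coordinate $\tan(x/2)$ the equation is of Riccati type, so $P$ is a
M\"obius map. At an endpoint of the interval $\{a:\rho_{a,b,\mu}=k\}$ it has
a fixed point. It cannot have a hyperbolic one, which would survive a change
of $a$, so it is parabolic or the identity. By the symmetry
$(x,t)\mapsto(-x,-t)$, its set of fixed points is invariant under
$x\mapsto-x$, and therefore contains $0$ or $\pi$. Thus each endpoint is one
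of the numbers $a_{0,k}(b)$, $a_{\pi,k}(b)$, and both numbers lie in the
interval.

\section{Main results}

We use the Bessel function of integer order in the form
\begin{equation}\label{eq:bessel}
J_k(-z)=\frac1{2\pi}\int_0^{2\pi}\cos(kt+z\sin t)\,dt.
\end{equation}
Its relation to the tongues was observed by physicists \cite{SJH} and proved,
with an estimate of the error, by A.~Klimenko and O.~Romaskevich. Their main
result is the following.

\begin{theorem}[{\cite[Theorem 2]{KR}}]\label{thm:KR}
There are positive constants $C_1',C_2',K_1',K_2',K_3'$ with the following
property. Whenever $b$, $\mu$ and $k\in\mathbb Z$ satisfy
\begin{equation}\label{eq:KR-cond}
\abs{k\mu}+1\le C_1'\sqrt{b\mu},\qquad b\ge C_2'\mu,
\end{equation}
one has, for both $\xi=0$ and $\xi=\pi$,
\begin{equation}\label{eq:KR}
\left|\frac{a_{\xi,k}(b)}{\mu}-k
+\frac{\cos\xi}{\mu}\,J_k\Bigl(-\frac b\mu\Bigr)\right|
\le\frac1b\Bigl(K_1'+\frac{K_2'}{\mu^3}+K_3'\ln\frac b\mu\Bigr).
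\end{equation}
\end{theorem}

We obtain it from a stronger statement.

\begin{theorem}\label{thm:main}
Let $b,\mu>0$ and $k\in\mathbb Z$ satisfy $\abs k\mu\le b/2$. Then for both
$\xi=0$ and $\xi=\pi$
\begin{equation}\label{eq:main}
\left|a_{\xi,k}(b)-k\mu+J_k\Bigl(-\frac b\mu\Bigr)\cos\xi\right|
\le\frac1b\Bigl(60+\frac{432}{\mu}\Bigr).
\end{equation}
\end{theorem}

In particular, for fixed $k$ and $\mu$ the error is $O(1/b)$ rather than
$O(b^{-1}\ln b)$.

\begin{remark}
In the proof given in the arXiv version of \cite{KR}, the quantity bounded by
the right-hand side of \eqref{eq:KR} is the left-hand side of
\eqref{eq:main}, without division by $\mu$. For small $\mu$ this is weaker
than \eqref{eq:KR}. Theorem~\ref{thm:main} implies both versions.
\end{remark}

Let us say a few words about earlier work. Since $J_k(-z)$ oscillates with
amplitude of order $z^{-1/2}$, Theorem~\ref{thm:KR} shows that the two
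boundaries of a tongue meet infinitely often \cite{KR}. Yu.~Bibilo and
A.~Glutsyuk \cite{BG} used it in proving that all these meeting points lie on
the line $a=k\mu$. For small $\mu$ the tongues are studied by slow-fast
methods \cite{KRS,G}, and the introduction of \cite{G} is a recent survey.

The only proof of Theorem~\ref{thm:KR} known to us is the one in \cite{KR}.
It cuts a trajectory into full turns, sorts them into three types, and
compares time and space averages on the fast turns. This gives a preliminary
estimate of the rotation number. A continuation argument in $b$ then locates
the tongue, and a second decomposition into turns bounds the error. None of
these steps is needed below.

\medskip

Here is the idea of our proof. As in \cite{KR}, we subtract from a solution
the phase $\theta$ that appears in \eqref{eq:bessel}. The influence of this
phase is then expressed through the plane curve $F(t)=\int_0^te^{i\theta}$.
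Two integrations by parts give an exact formula, \eqref{eq:exact} below. Its
main term is the endpoint $F(2\pi)$, which is $2\pi$ times the Bessel
function. The other terms are controlled by the size of $F$ and by the signed
area that $F$ sweeps out. Both are estimated at once, by one more use of
integration by parts.

The tools are classical. The two integrations by parts amount to second-order
averaging \cite{SVM}. The appearance of the area is the principle of the Prytz
planimeter, see \cite[\S3]{Foote} and \cite[\S2.8]{BLPT}: for $d=0$,
equation \eqref{eq:y} below describes a planimeter of length $\mu$ tracing
$F$. Replacing $1/\dot\theta$ by $\dot\theta/(\dot\theta^2+z)$ in an
integration by parts is a standard device for stationary phase estimates, see
\cite[Chapter~8]{BCD}. We assume no result from these sources.

\medskip

Section~\ref{sec:est} contains the estimates for $F$, and
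Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:KR}
and~\ref{thm:main}. Section~\ref{sec:general}, on which they do not depend,
treats more general equations.

\section{Estimates of the integrals}
\label{sec:est}

From now on, an integral without limits is taken over $t\in[0,2\pi]$. To a
continuous real function $\theta$ on this segment we associate
\begin{equation}\label{eq:FS}
F(t)=\int_0^te^{i\theta(s)}\,ds,\qquad S=\im\int\overline F\,\dot F\,dt.
\end{equation}
The number $S$ is twice the signed area swept out by the radius vector of $F$.

\begin{lemma}\label{lem:F}
Let $\theta(t)=kt+z\sin t$ with $z>0$ and $\abs k\le z/2$, and put
$M=12/\sqrt z$. Then $\abs F\le M$ on $[0,2\pi]$, and $\abs S\le3M^2$.
\end{lemma}

\begin{proof}
1. Put $v=\dot\theta=k+z\cos t$ and
\begin{equation}\label{eq:hw}
h=\frac{v}{v^2+z},\qquad w=1-vh=\frac{z}{v^2+z}.
\end{equation}
Clearly $\abs h\le1/(2\sqrt z)$. Since $\abs{\dot v}\le z$, we also have
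$\abs{\dot h}=\abs{\dot v}\,\abs{z-v^2}/(v^2+z)^2\le w$.

The functions $h$ and $w$ can be integrated together, because for
$c=k+i\sqrt z$
\[
h-\frac{iw}{\sqrt z}=\frac1{c+z\cos t}.
\]
For non-real $c$ the residue theorem gives the familiar formula
$\int(c+z\cos t)^{-1}dt=\pm2\pi/\sqrt{c^2-z^2}$. Here
$\abs{c-z}\,\abs{c+z}\ge(z-k)(z+k)\ge3z^2/4$, so the modulus of this integral
is at most $4\pi/(\sqrt3\,z)<7.3/z$. Taking real and imaginary parts, we get
\begin{equation}\label{eq:int-hw}
\left|\int h\,dt\right|\le\frac{7.3}{z},\qquad
\int w\,dt\le\frac{7.3}{\sqrt z}.
\end{equation}

2. Let $R=F+ihe^{i\theta}$. Then $\dot R=(w+i\dot h)e^{i\theta}$, and hence
\[
\int\abs{\dot R}\,dt\le\sqrt2\int w\,dt\le\frac{11}{\sqrt z}.
\]
Both $\abs{R(0)}$ and $\abs{F-R}$ are at most $1/(2\sqrt z)$. Therefore
$\abs R\le M$ and $\abs F\le M$. Finally,
$\overline F\,\dot F=ih+\overline R\,\dot F$ and $F(0)=0$, so
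\[
\int\overline F\,\dot F\,dt
=i\int h\,dt+\overline{R(2\pi)}\,F(2\pi)-\int\overline{\dot R}\,F\,dt.
\]
Each of the three terms on the right has modulus at most $M^2$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

The next proposition does not depend on the particular form of the phase.

\begin{proposition}\label{prop:key}
Let $\theta$, $F$, $S$ be as in \eqref{eq:FS}. Assume that $\abs F\le M$ and
that $J=F(2\pi)/(2\pi)$ is real. Let $d\in\mathbb R$, $\mu>0$,
$\xi\in\{0,\pi\}$, and suppose that $y$ satisfies
\begin{equation}\label{eq:y}
\mu\dot y=d+\cos(\theta+y),\qquad y(0)=y(2\pi)=\xi.
\end{equation}
Then
\[
\abs{d+J\cos\xi}\le\frac{2M^2+\abs S}{4\pi\mu}+\frac{3M^2}{\mu^2}.
\]
\end{proposition}

\begin{proof}
1. Write $x=\theta+y$. Integrating \eqref{eq:y} gives
$\int\cos x\,dt=-2\pi d$. Hence $\abs d\le1$ and $\abs{\dot y}\le2/\mu$.

Define real functions $p$ and $q$ by $p+iq=Fe^{iy}$. They satisfy
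$p^2+q^2\le M^2$ and
\begin{equation}\label{eq:pq}
\dot p=\cos x-q\dot y,\qquad \dot q=\sin x+p\dot y,
\end{equation}
with $p(0)=q(0)=q(2\pi)=0$ and $p(2\pi)=2\pi J\cos\xi$. Integrating the first
equation in \eqref{eq:pq}, we find
\begin{equation}\label{eq:first}
2\pi(d+J\cos\xi)=-\int q\dot y\,dt.
\end{equation}
As $\abs J\le M/(2\pi)$, it follows that $2\pi\abs d\le M+4\pi M/\mu$.

2. By \eqref{eq:pq}, and because $\overline F\,\dot F=(p-iq)e^{ix}$,
\[
\frac{d}{dt}(pq)=p\sin x+q\cos x+(p^2-q^2)\dot y,\qquad
\im(\overline F\,\dot F)=p\sin x-q\cos x.
\]
Subtract the second identity from the first and integrate. The product $pq$
vanishes at both ends, so
\[
-S=2\int q\cos x\,dt+\int(p^2-q^2)\dot y\,dt.
\]
Now multiply \eqref{eq:first} by $\mu$ and substitute $\mu\dot y=d+\cos x$.
The result is the exact formula
\begin{equation}\label{eq:exact}
2\pi\mu\,(d+J\cos\xi)=\frac S2-d\int q\,dt+\frac12\int(p^2-q^2)\dot y\,dt.
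\end{equation}
By step 1, the second term on the right has modulus at most
$2\pi\abs dM\le M^2+4\pi M^2/\mu$, and the third at most $2\pi M^2/\mu$.
Dividing by $2\pi\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $a=a_{\xi,k}(b)$, and let $x$ be the solution of \eqref{eq:Joseph} with
$x(0)=\xi$. Put $z=b/\mu$, $\theta=kt+z\sin t$ and $d=a-k\mu$. By
Definition~\ref{def:bdry}, the function $y=x-\theta$ satisfies \eqref{eq:y}.
Since $\theta(2\pi-t)=2\pi k-\theta(t)$, we have $\int\sin\theta\,dt=0$, and
so $F(2\pi)=2\pi J_k(-z)$. Lemma~\ref{lem:F} allows us to apply
Proposition~\ref{prop:key} with $M^2=144\mu/b$ and $\abs S\le3M^2$. This gives
\[
\abs{d+J_k(-z)\cos\xi}\le\frac{144}{b}\Bigl(\frac5{4\pi}+\frac3\mu\Bigr)
\le\frac1b\Bigl(60+\frac{432}\mu\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:KR}}]
Take $C_1'=1$ and $C_2'=4$. Then \eqref{eq:KR-cond} implies
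$\abs k\mu\le\sqrt{b\mu}\le b/2$ and $\ln(b/\mu)>0$. Divide \eqref{eq:main}
by $\mu$, and bound each of $\mu^{-1}$ and $\mu^{-2}$ by $1+\mu^{-3}$. We
obtain \eqref{eq:KR} with $K_1'=K_2'=492$ and any $K_3'>0$.
\end{proof}

\section{Generalizations}
\label{sec:general}

The functions \eqref{eq:hw} also serve for the more general equation
\begin{equation}\label{eq:general}
\mu\dot x=f(x)+a+bg(t),
\end{equation}
which is considered in \cite{KR} as well. Let $f$ and $g$ be $2\pi$-periodic
Lipschitz functions with zero averages, and let $L$ be a constant such that
\begin{equation}\label{eq:L}
\abs f\le L,\qquad\abs{\dot g}\le L,\qquad
\mes\{t\in[0,2\pi]:\abs{g(t)}<\delta\}\le L\delta\quad\text{for all }\delta>0.
\end{equation}
Define $\rho_{a,b,\mu}$ and $a_{\xi,k}(b)$ as before, and put
\[
G(t)=\int_0^tg(s)\,ds,\qquad
\tilde J_k(-z)=\frac1{2\pi}\int\cos(kt+zG(t))\,dt.
\]

\begin{theorem}\label{thm:general}
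There is a constant $K$, depending only on $L$, such that the following
statements hold for $b\ge2\mu$.
\begin{enumerate}
\item If $\abs a\le\sqrt{b\mu}$, then
\[
\left|\rho_{a,b,\mu}-\frac a\mu\right|
\le\frac K{\sqrt{b\mu}}+\frac K{b\mu}\ln\frac b\mu.
\]
\item If $f(x)=\cos x$, the function $g$ is even, and
$\abs k\mu\le\sqrt{b\mu}$, then for both $\xi=0$ and $\xi=\pi$
\[
\left|a_{\xi,k}(b)-k\mu+\tilde J_k\Bigl(-\frac b\mu\Bigr)\cos\xi\right|
\le\frac Kb\Bigl(\frac1\mu+\ln\frac b\mu\Bigr).
\]
\end{enumerate}
\end{theorem}

The first statement is the estimate of the rotation number in
\cite[Theorems 1 and 3]{KR}. The second corresponds to \cite[Theorem 4]{KR},
but in the normalization of \eqref{eq:main}. It implies the inequality printed
there when $\mu$ is bounded away from zero; we do not claim that inequality
uniformly as $\mu\to0$.

\begin{proof}
All constants in $O(\,\cdot\,)$ depend only on $L$. Put $z=b/\mu\ge2$. Let
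$l=a/\mu$ in the first case and $l=k$ in the second, so that $l^2\le z$.
Define $h$ and $w$ by \eqref{eq:hw} with $v=l+zg$. As before,
$\abs h\le1/(2\sqrt z)$, and $\abs{\dot h}\le Lw$ almost everywhere. Moreover,
$\abs h\le(v^2+z)^{-1/2}$ and $z^2g^2+z\le3(v^2+z)$. By \eqref{eq:L}, the
increasing rearrangement of $\abs g$ on $[0,2\pi]$ is at least $t/L$. Hence
\begin{equation}\label{eq:gen-hw}
\begin{aligned}
\int w\,dt&\le\int\frac{3\,dt}{1+z(t/L)^2}=O\Bigl(\frac1{\sqrt z}\Bigr),\\
\int\abs h\,dt&\le\int\frac{\sqrt3\,dt}{\sqrt{z+z^2(t/L)^2}}
=O\Bigl(\frac{\ln z}z\Bigr).
\end{aligned}
\end{equation}

1. The primitive $\Phi(x)=\int_0^xf(s)\,ds$ is bounded by $2\pi L$. Any
solution of \eqref{eq:general} satisfies $\dot x=v+f(x)/\mu$, and therefore
\[
f(x)=\frac d{dt}\bigl(h\Phi(x)\bigr)-\dot h\,\Phi(x)+wf(x)-\frac1\mu hf(x)^2.
\]
Integrating and using \eqref{eq:gen-hw}, we get
\[
x(2\pi)-x(0)-\frac{2\pi a}\mu=\frac1\mu\int f(x)\,dt
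=O\Bigl(\frac1{\mu\sqrt z}+\frac{\ln z}{\mu^2z}\Bigr).
\]
This bound is uniform in $x(0)$, so it passes to the rotation number.

2. Take $\theta=kt+zG(t)$. Since $G$ is odd and periodic,
$F(2\pi)=2\pi\tilde J_k(-z)$. Step~2 of the proof of Lemma~\ref{lem:F}, with
\eqref{eq:gen-hw} in place of \eqref{eq:int-hw}, gives
$\abs F=O(z^{-1/2})$ and $S=O(z^{-1}\ln z)$. It remains to apply
Proposition~\ref{prop:key} to $y=x-\theta$, as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
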